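\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\epsilon_0}
\newcommand{\les}{\lesssim}
\newcommand{\tD}{\widetilde D}
\newcommand{\NORM}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of the 3D inviscid limit]{A short proof of the 3D inviscid limit for data analytic near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Wang's theorem that no-slip Navier--Stokes solutions on $\TT^2\times\RR_+$ converge to the Euler solution in $L^\infty(0,T;L^2)$ when the datum is analytic near the boundary and Sobolev elsewhere. We estimate the velocity in a single analytic norm, using only the heat kernel and the kernel $|\xi|e^{-|\xi|z}$. The proof also gives Wang's uniform vorticity bounds, after a reduction of the analyticity radius which we show to be unavoidable.
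\end{abstract}

\maketitle

\section{Introduction}

Let $\HH=\TT^2\times\RR_+$, with coordinates $(x_1,x_2,z)$. For $\nu\in(0,1]$, consider the Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \Div u=0,\qquad u|_{z=0}=0,\qquad u|_{t=0}=u_0 .
\end{equation}
The Euler system is the case $\nu=0$, with the boundary condition relaxed to $u_3|_{z=0}=0$. The inviscid limit problem asks whether the solutions of \eqref{NS} approach the Euler solution in the energy norm, on a time interval independent of $\nu$. The obstacle is the boundary layer, where $\partial_zu$ is expected to be of size $\nu^{-1/2}$.

Kato \cite{Kato} showed that convergence is equivalent to the vanishing of the dissipation in a layer of width $\nu$. Sammartino and Caflisch \cite{SC} proved convergence for analytic data by justifying the Prandtl expansion. Maekawa \cite{Mae} did so in 2D for vorticity supported away from the boundary; see \cite{FTZ} for 3D. Nguyen and Nguyen \cite{NN} replaced the expansion by bounds on the Green's function of the vorticity formulation. With these bounds, Kukavica, Vicol, and Wang \cite{KVW} treated 2D data which are analytic only near the boundary, and they later showed that an $L^1$ based analytic norm suffices \cite{KVW2}. Bounded planar domains are covered in \cite{BNNT}.

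The 3D theorem is due to Wang \cite{W}. His proof propagates two coupled analytic norms of the vorticity, treats its components differently in order to control vortex stretching, and refers to \cite{NN,KVW} for the linear estimates, the Sobolev estimate, and the passage to the limit. Kukavica, Wang, and Zhu \cite{KWZ} later derived a 3D vorticity boundary condition with additional nonlocal terms, and estimated its Green's function through the resolvent. They note that the inviscid limit then follows along the lines of \cite{KVW2}. These are the shortest arguments known to us.

The purpose of this paper is to prove Wang's theorem directly for the velocity, which stays bounded in the boundary layer. By Ukai's formula \cite{Ukai}, the Stokes semigroup is the Dirichlet heat semigroup composed with two elementary operators independent of $\nu$. One pointwise kernel bound shows that all three factors act on an algebra of analytic functions, in which $u\cdot\nabla u$ loses one conormal derivative. A Cauchy--Kowalevski argument then closes the estimate. We need no boundary condition or Green's function for the vorticity, and vortex stretching appears in the uniform estimates only away from the boundary, where it is harmless. Convergence follows by comparing two viscosities, without Kato's criterion or an existence theory for the Euler equations.

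We obtain the inviscid limit under the hypothesis of \cite{W}, with a rate. We also obtain the uniform vorticity bounds of \cite{W}, with one change: the initial radius $\mu_0$ must be reduced in the conclusion. Proposition~\ref{P} shows that the bounds are false without this change, and that our range of radii is sharp up to the endpoint for small $\mu_0$.

Several ingredients are borrowed. Ukai's formula was used in \cite{SC} for the remainder of the Prandtl expansion. The $z$-dependent Fourier weight and the overlap of the analytic and Sobolev regions come from \cite{KVW}. The $L^1$ control of a normal derivative and the conormal form of the transport term are used in \cite{NN}; see also \cite{MR}. The weighted Cauchy--Kowalevski argument is a variant of \cite{Caf}. The restriction on slopes needed to complexify the heat kernel is well known \cite{SC,ET}, and the logarithmic frequency splitting in Section~\ref{sec:limit} is in the spirit of \cite{Yud}.

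\section{Preliminaries}

\subsection{Notation}
We write $f=(f_h,f_3)$, $\nabla=(\nabla_h,\partial_z)$, $\omega=\curl u$, and $N=-u\cdot\nabla u$. The horizontal Fourier coefficients of $f$ are $f_\xi(z)$, $\xi\in\ZZ^2$. We drop the subscript when working on one mode, and a prime denotes $\partial_z$. Throughout,
\[
k=|\xi|,\qquad \theta=i\xi/k\quad(\theta=0\text{ if }\xi=0).
\]
Dot products are bilinear, so $\theta\cdot\theta=-1$ for $\xi\ne0$. The conormal derivatives are
\[
D=(\nabla_h,z\partial_z),\qquad \tD=(\nabla_h,\varphi\partial_z),\qquad \varphi(z)=\frac{z}{1+z}.
\]
Constants, including those in $\les$, depend only on the parameters $\mu_0,\mu_1,\ee$ of Section~\ref{sec:main}.

The datum is compatible with \eqref{NS}, that is, $u_0\in H^1_0(\HH)$ and $\Div u_0=0$. By a solution we mean a strong one: $u\in C([0,T];H^1_0)\cap L^2(0,T;H^2)$ with $\partial_tu\in L^2(0,T;L^2)$. By the usual energy estimates, such a solution of \eqref{NS} is unique and its $L^2$ norm does not increase.

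\subsection{Integral representation of the velocity}
On each mode, define
\begin{gather*}
Uf(z)=\int_0^zke^{-k(z-\zeta)}f(\zeta)\,d\zeta,\qquad
Vf(z)=\int_z^\infty ke^{-k(\zeta-z)}f(\zeta)\,d\zeta,\\
H^\pm_\tau f(z)=\int_0^\infty\bigl(G_\tau(z-\zeta)\pm G_\tau(z+\zeta)\bigr)f(\zeta)\,d\zeta,\qquad
G_\tau(z)=\frac{e^{-z^2/4\tau-k^2\tau}}{\sqrt{4\pi\tau}} .
\end{gather*}
Thus $H^-_\tau$ is the Dirichlet heat semigroup. Differentiation and integration by parts give
\begin{equation}\label{der}
\begin{gathered}
(Uf)'=k(f-Uf)=Uf'+f(0)ke^{-kz},\qquad (Vf)'=k(Vf-f)=Vf',\\
(H^-_\tau f)'=H^+_\tau f'+2f(0)G_\tau .
\end{gathered}
\end{equation}
For a field $f$ with three components and a field $v$ with two, set
\[
Qf=f_h+\theta V(\theta\cdot f_h+f_3),\qquad
Rv=\bigl(v+\theta U(\theta\cdot v),\,-U(\theta\cdot v)\bigr),\qquad
S(t)=RH^-_{\nu t}Q .
\]
The next lemma is a form of Ukai's formula.

\begin{lemma}\label{L:ukai}
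Let $F\in L^2(0,T;L^2)$. The unique solution of the Stokes system $\partial_tu-\nu\Delta u+\nabla p=F$, $\Div u=0$, $u|_{z=0}=0$, with datum $u_0$, is
\begin{equation}\label{duh}
u(t)=S(t)u_0+\int_0^tS(t-t')F(t')\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
We make three observations, all trivial for $\xi=0$. First, if $f\in L^2$ is divergence free, then $\theta\cdot f_h=-f_3'/k$. Since $V(g-g'/k)=g$ by \eqref{der}, we get
\begin{equation}\label{Qdiv}
Qf=f_h+\theta f_3 .
\end{equation}
Second, $Qf=0$ if and only if $f$ is a gradient. Indeed, $Q(k\theta p,p')=k\theta\bigl(p-V(p-p'/k)\bigr)=0$, while $Qf=0$ implies $f=(k\theta p,p')$ with $p=-V(\theta\cdot f_h+f_3)/k$. Third, by \eqref{der}, $R$ is bounded on $L^2$, $H^1_0$, and $H^2$, the field $Rv$ is divergence free, and $QRv=v$. If $f\in H^1_0$ is divergence free, then $f_3'+kf_3=-k\theta\cdot Qf$, so that $RQf=f$.

Now $(\partial_t-\nu\Delta)u$ is divergence free whenever $u$ is. Hence the Stokes system for $u=Rv$ is equivalent to $(\partial_t-\nu\Delta)v=QF$, $v|_{z=0}=0$, $v(0)=Qu_0$. This gives \eqref{duh}.
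\end{proof}

\section{Main results}\label{sec:main}

\subsection{Norms}
Fix $\mu_0>0$, $\ee\in(0,1)$, and $a\in(0,1/2)$. We first recall the norms of \cite{W}, in which the results are stated. For complex $z=s+iy$, let
\[
\Omega_\mu=\{0\le s\le1+\mu,\ |y|\le\min(\mu s,1+\mu-s)\},\qquad
w=\min\bigl(1,\max(\sqrt\nu,s)\bigr),\qquad e_\mu=e^{\ee(1+\mu-s)k}.
\]
For $f$ whose modes extend holomorphically to $\Omega_\mu$, set
\begin{gather*}
\|f\|_{X_\mu}=\sum_\xi\Bigl(\sup_{\Omega_\mu}we_\mu|f_{h,\xi}|+\sup_{\Omega_\mu}e_\mu|f_{3,\xi}|\Bigr),\qquad
\|f\|_{Y_\mu}=\sum_\xi\sup_{0\le\sigma<\mu}\|e_\mu f_\xi\|_{L^1(\partial\Omega_\sigma)},
\end{gather*}
and $\|f\|_Z=\sum_{|\alpha|\le5}\|z\nabla^\alpha f\|_{L^2(z\ge1/2)}$. Given $\gamma>0$, the cumulative norm is
\[
\NORM f_t=\sup_{\mu<\mu_0-\gamma t}\sum_{|\alpha|\le2}m_\alpha^{1/2+a}\|D^\alpha f\|_{X_\mu}
+\sup_{\mu<\mu_0-\gamma t}\sum_{|\alpha|\le2}m_\alpha^{a}\|D^\alpha(1+|\nabla_h|)f\|_{Y_\mu}+\|f\|_Z ,
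\]
where $m_\alpha=1$ for $|\alpha|\le1$ and $m_\alpha=\mu_0-\mu-\gamma t$ for $|\alpha|=2$.

Next we define the norm used in the proof. Fix any $\mu_1>0$ such that
\begin{equation}\label{range}
(1+\ee^2)\mu_1^2<\mu_0^2,\qquad \mu_1^2+\ee^2<1 .
\end{equation}
Choose $\kappa>\mu_1/\mu_0$ and $q<1$ with $\kappa^2(1+\ee^2)\le q^2$ and $\kappa^2\mu_0^2+\ee^2\le q^2$. For $0<\mu\le\mu_0$, let
\[
h_\mu(s)=\kappa\min\bigl(\mu s,(1+\mu-s)_+\bigr),\qquad
\rho_\mu(s)=\ee\kappa(1+\mu-s)_++\ee(1-\kappa)(1-s)_+,
\]
and $\Sigma_\mu=\{s+iy:s>0,\ |y|<h_\mu(s)\}$. The functions $h_\mu$ and $\rho_\mu$ are the vertical and horizontal radii of analyticity at height $s$. Their slopes are $(\kappa\mu,-\ee)$ on $(0,1)$ and $(-\kappa,-\kappa\ee)$ on $(1,1+\mu)$, so
\begin{equation}\label{lip}
|h_\mu(s)-h_\mu(r)|^2+|\rho_\mu(s)-\rho_\mu(r)|^2\le q^2|s-r|^2 .
\end{equation}
Directly from the definitions,
\begin{align}
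&\Sigma_\mu\subset\Omega_\mu,&&\rho_\mu(s)\le\ee(1+\mu-s)_+,\label{inc1}\\
&\Omega_{\mu_1}\setminus\{0\}\subset\Sigma_\mu,&&\rho_\mu(s)\ge\ee(1+\mu_1-s)_+\qquad\text{if }\kappa\mu>\mu_1 .\label{inc2}
\end{align}
For $f$ on $\HH$ whose modes extend holomorphically from $(0,1+\mu)$ to $\Sigma_\mu$, define the majorants
\[
[f_\xi]_\mu(s)=e^{k\rho_\mu(s)}\sup\{|f_\xi(z)|:z\in\Sigma_\mu\cup\RR_+,\ \operatorname{Re}z=s\},\qquad s>0 .
\]
With $|g|_*=\int_0^1g\,ds+\sup_{s>0}\min(s,1)g(s)$ for $g\ge0$, we set
\[
|f|_\mu=\sum_\xi\sup_s\,[f_\xi]_\mu,\qquad
\|f\|_\mu=\sum_\xi\Bigl((1+k)\sup_s\,[f_\xi]_\mu+\bigl|[f_\xi']_\mu\bigr|_*\Bigr).
\]
These norms do not involve $\nu$, and a layer such as $e^{-z/\sqrt\nu}$ is bounded in both. They are nondecreasing and left continuous in $\mu$, and
\begin{equation}\label{comp}
\|f\|_{L^\infty}\le|f|_\mu,\qquad |f|_\mu+|\tD f|_\mu\les\|f\|_\mu\les|f|_\mu+|\nabla f|_\mu .
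\end{equation}
We write $\|f\|_\mu^\circ$ for the part of $\|f\|_\mu$ obtained by restricting the majorants to $s<1+\mu$. The rest is controlled by Sobolev norms. Indeed, $\sup|g|\les(1+k)^{1/2}\|g\|_{L^2}+(1+k)^{-1/2}\|g'\|_{L^2}$ on $(1,\infty)$, and $\sum_\xi(1+k)^{-3}<\infty$. Therefore
\begin{equation}\label{out}
\sum_\xi\sup_{z\ge1}|f_\xi|\les\|f\|_{H^2(z\ge1)},\qquad
\|\tD f\|_\mu\les\|\tD f\|^\circ_\mu+\|f\|_{H^4(z\ge1)} .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{T1}
Assume that $\NORM{\omega_0}_0\le M$, and let $\mu_1$ satisfy \eqref{range}. There is $C=C(\mu_0,\mu_1,\ee)$ such that the solution of \eqref{NS} exists up to $T=C^{-1}(1+M)^{-2}$, and for $0\le t\le T$,
\begin{equation}\label{main}
\sum_{|\alpha|\le2}\Bigl(\|D^\alpha\omega(t)\|_{X_{\mu_1}}+\|D^\alpha(1+|\nabla_h|)\omega(t)\|_{Y_{\mu_1}}\Bigr)+\|\omega(t)\|_Z\le CM .
\end{equation}
In particular, $\NORM{\omega(t)}_t\le CM$ when this norm is formed with $\mu_1$ in place of $\mu_0$.
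\end{theorem}

Since $w$ is nondecreasing in $\nu$, the hypothesis for one viscosity implies it for all smaller ones. Also, \eqref{range} can be met for every $\mu_0$ and $\ee$. Thus the next statement contains \cite[Theorem~3.2]{W}.

\begin{theorem}\label{T2}
Let $u_0$ and $T$ be as in Theorem~\ref{T1}, and let $u^\nu$ solve \eqref{NS}. The Euler equations have a unique solution $\bar u\in C([0,T];L^2)\cap L^\infty(0,T;W^{1,\infty})$ with datum $u_0$, and
\[
\sup_{t\in[0,T]}\|u^\nu(t)-\bar u(t)\|_{L^2(\HH)}\les M\nu^{1/8}.
\]
\end{theorem}

In \cite[Theorem~3.1]{W}, the bound $\NORM{\omega(t)}_t\le CM$ is stated with $\mu_0$ itself. For the vorticity of solutions of \eqref{NS}, that form fails whatever $\gamma$ and $T$ are.

\begin{proposition}\label{P}
Fix $\nu$, and let $\mu_0/\sqrt{1+\ee^2}<\mu<\mu_0$. There are global smooth solutions $u^{(k)}$ of \eqref{NS} and times $t_k\to0$ such that $\NORM{\omega^{(k)}(0)}_0\to0$ and $\|\omega^{(k)}(t_k)\|_{X_\mu}\to\infty$.
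\end{proposition}

In \cite{W} the radius and $\ee$ are small. As soon as $\mu_0^2+\ee^4\le1$, the second condition in \eqref{range} follows from the first, so Theorem~\ref{T1} covers every possible radius except the endpoint. Proposition~\ref{P} is proved in Section~\ref{sec:ex} and is not used elsewhere.

\section{Estimates for the nonlinearity}

\begin{lemma}\label{L:N}
If $\Div u=0$ and $u_3|_{z=0}=0$, then
\[
|N|_\mu\les\|u\|_\mu^2,\qquad \|N\|_\mu\les\|u\|_\mu\bigl(\|u\|_\mu+\|\tD u\|_\mu\bigr).
\]
\end{lemma}

\begin{proof}
We have $[(fg)_\xi]_\mu\le\sum_\eta[f_\eta]_\mu[g_{\xi-\eta}]_\mu$ pointwise in $s$. With the Leibniz rule, this gives
\begin{equation}\label{alg}
|fg|_\mu\le|f|_\mu|g|_\mu,\qquad \|fg\|_\mu\le|f|_\mu\|g\|_\mu+\|f\|_\mu|g|_\mu .
\end{equation}
Write $N=-b\cdot\tD u$, where $b=(u_h,u_3/\varphi)$. By incompressibility,
\[
\frac{u_3}{\varphi}=u_3+\frac{u_3}{z}=u_3-\int_0^1(\nabla_h\cdot u_h)(x_h,\sigma z)\,d\sigma .
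\]
For $0<\sigma\le1$, the dilation $f\mapsto f(x_h,\sigma z)$ increases neither norm, because $\Sigma_\mu\cup\RR_+$ is star-shaped about $0$, the function $\rho_\mu$ is nonincreasing, and $|\sigma g(\sigma\,\cdot)|_*\le|g|_*$. Hence $|b|_\mu\les\|u\|_\mu$ and $\|b\|_\mu\les\|u\|_\mu+\|\nabla_hu\|_\mu$. The lemma follows from \eqref{alg} and \eqref{comp}.
\end{proof}

\section{Main estimates for the analytic norm}

We need a Cauchy estimate, a bound for $S(t)$, and a bound for the datum.

\begin{lemma}[Cauchy estimate]\label{L:C}
Let $0<\mu<\mu+\delta\le\mu_0$ and $c=\ee\kappa/(2+2\mu_0)$. For $0<s<1+\mu$,
\begin{equation}\label{cauchy}
[(Df)_\xi]_\mu(s)\les\frac1\delta\int_0^{2\pi}[f_\xi]_{\mu+\delta}(s+c\delta s\cos\vartheta)\,d\vartheta .
\end{equation}
Consequently, $\|\tD f\|^\circ_\mu\les\delta^{-1}\|f\|_{\mu+\delta}$.
\end{lemma}

\begin{proof}
For such $s$ we have $h_{\mu+\delta}(s)=h_\mu(s)+\kappa\delta\min(s,1)$ and $\rho_{\mu+\delta}(s)=\rho_\mu(s)+\ee\kappa\delta$. Let $z\in\Sigma_\mu$ have real part $s$. By \eqref{lip}, the disc $|\zeta-z|\le c\delta s$ lies in $\Sigma_{\mu+\delta}$, and on it $\rho_{\mu+\delta}(\operatorname{Re}\zeta)\ge\rho_\mu(s)+c\delta$. Cauchy's formulas for $f_\xi(z)$ and $f_\xi'(z)$ on this disc give \eqref{cauchy}, since $ke^{-c\delta k}\les\delta^{-1}$ and $|z|\le2s$.

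For the last claim, apply \eqref{cauchy} to $f$ and to $f'$. Here $(\varphi f')'=\varphi f''+\varphi'f'$ with $|\varphi|\le|z|$ and $|\varphi'|\le1$, and dilations by factors in $[1/2,3/2]$ are uniformly bounded for $|\cdot|_*$.
\end{proof}

\begin{lemma}[Stokes estimate]\label{L:S}
Uniformly in $t,\nu>0$ and $0<\mu\le\mu_0$,
\begin{gather}
\|S(t)f\|_\mu\les\|f\|_\mu,\label{S1}\\
|S(t)f|_\mu+\sqrt{\nu t}\,|\nabla S(t)f|_\mu\les|f|_\mu,\label{S2}\\
|\nabla S(t)f|_\mu\les|\nabla f|_\mu\qquad\text{if }\Div f=0\text{ and }f|_{z=0}=0.\label{S3}
\end{gather}
The bounds \eqref{S2} and \eqref{S3} also hold with the $L^2(\HH)$ norm in place of $|\cdot|_\mu$.
\end{lemma}

\begin{proof}
Fix a mode, omit the subscript $\mu$, and put $\tau=\nu t$. Let $P_\ell(s)=\ell^{-1}e^{-|s|/\ell}$. For $g\ge0$ on $\RR_+$, extended by zero, we have uniformly in $\ell>0$
\begin{equation}\label{Pl}
\sup P_\ell*g\le2\sup g,\qquad |P_\ell|_*\le2,\qquad |P_\ell*g|_*\les|g|_* .
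\end{equation}
Only the third bound needs comment. The part of $g$ on $[1,\infty)$ is covered by the first bound. For $g$ supported in $(0,1)$, use Young's inequality in $L^1$, and note that $s\le r+|s-r|$ gives $s(P_\ell*g)(s)\le2\sup_rrg(r)+\|g\|_{L^1}$.

Every $z\in\Sigma_\mu\cup\RR_+$ lies on a path $\zeta=r+i\lambda h(r)$, $r>0$, with $|\lambda|<1$. By Cauchy's theorem, the holomorphic extensions of $Uf$, $Vf$, and $H^\pm_\tau f$ at $z$ are obtained by integrating along this path. We claim that each of their kernels $\mathcal K$ satisfies
\begin{equation}\label{ker}
e^{k|\rho(s)-\rho(r)|}\,|\mathcal K(z,\zeta)|\les P_\ell(s-r),\qquad s=\operatorname{Re}z,
\end{equation}
for some $\ell=\ell(k,\tau)$. For $U$ and $V$ this follows from \eqref{lip}, with $1/\ell=(1-q)k$. For the heat kernel, write $z\pm\zeta=x+iy$. Then $|x|\ge|s-r|$ and
\[
y^2+|\rho(s)-\rho(r)|^2\le q^2x^2 .
\]
For the minus sign this is \eqref{lip}. For the plus sign, use $|y|\le\kappa\mu_0x$ and $|\rho(s)-\rho(r)|\le\ee x$. Since $k|\rho(s)-\rho(r)|\le qk^2\tau+|\rho(s)-\rho(r)|^2/(4q\tau)$, we obtain
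\[
e^{k|\rho(s)-\rho(r)|}\,|G_\tau(x+iy)|\le\tau^{-1/2}e^{-(1-q)(k^2\tau+x^2/4\tau)} .
\]
This proves \eqref{ker} with $\ell=\sqrt\tau$, for $G_\tau$ and also for $\sqrt\tau\,kG_\tau$ and $\sqrt\tau\,G_\tau'$.

Let $A$ be one of $U$, $V$, $H^-_\tau$. The boundary terms in \eqref{der} are $f(0)$ times a kernel evaluated at $\zeta=0$. Hence \eqref{ker} gives
\[
[Af]\les P_\ell*[f],\qquad [(Af)']\les P_\ell*[f']+P_\ell\,\sup\,[f] .
\]
By \eqref{Pl}, $A$ is bounded for $|\cdot|_\mu$ and for $\|\cdot\|_\mu$. So are $Q$, $R$, and $S(t)$.

Next, $(Uf)'=k(f-Uf)$ implies $|\nabla Rv|_\mu\les|\nabla v|_\mu$, and the bounds for $kG_\tau$ and $G_\tau'$ complete \eqref{S2}. In \eqref{S3}, $Qf$ vanishes at $z=0$ by \eqref{Qdiv}, so $(H^-_\tau Qf)'=H^+_\tau(Qf)'$. The $L^2$ bounds follow in the same way from \eqref{ker} for real $z,\zeta$, Young's inequality, and Plancherel's theorem.
\end{proof}

\begin{lemma}[The datum]\label{L:0}
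If $\NORM{\omega_0}_0\le M$, then $\|u_0\|_{L^2}+\|u_0\|_{\mu_0}+\sqrt\nu\,|\nabla u_0|_{\mu_0}\les M$.
\end{lemma}

\begin{proof}
We omit the subscript $0$ on $u$ and $\omega$, and let $\mu<\mu'<\mu_0$. On a vertical section of $\Omega_\mu$, the function $|\omega_\xi|$ is at most its value at the top endpoint plus $\int|\omega_\xi'|\,dy$. Parametrize each half of the section by the value $\sigma\le\mu$ for which $z\in\partial\Omega_\sigma$. Then $|dy|=\min(s,1)\,d\sigma\le|z|\,d\sigma$. Integrating in $s$ and using \eqref{inc1}, we find
\[
\int_0^{1+\mu}[\omega_\xi]_\mu\,ds\le\|e_\mu\omega_\xi\|_{L^1(\partial\Omega_\mu)}+\int_0^\mu\|e_\mu z\omega_\xi'\|_{L^1(\partial\Omega_\sigma)}\,d\sigma .
\]
Also, $\|\omega_\xi\|_{L^1(1,\infty)}\le\|z\omega_\xi\|_{L^2(1,\infty)}$. The $Y_{\mu'}$, $X_\mu$, and $Z$ bounds, together with \eqref{out} and the Cauchy--Schwarz inequality in $\xi$, now yield
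\begin{equation}\label{om0}
\sum_\xi\Bigl((1+k)\int_0^\infty[\omega_\xi]_\mu\,ds+\sup_s\,w[\omega_\xi]_\mu\Bigr)\les M .
\end{equation}
Let $v=Qu=u_h+\theta u_3$. From $\Div u=0$ we compute
\[
v'-kv=J:=(\omega_2-\theta_2\omega_3,\ \theta_1\omega_3-\omega_1),\qquad\text{so}\qquad
v(z)=-\int_z^\infty e^{-k(\zeta-z)}J(\zeta)\,d\zeta .
\]
Along the paths of Lemma~\ref{L:S}, this gives $[v_\xi]_\mu(s)\les\int_s^\infty[\omega_\xi]_\mu\,dr$. Since $u=Rv$, we get $|u|_\mu+|\nabla_hu|_\mu\les M$. Moreover, $[u_\xi']_\mu\les[\omega_\xi]_\mu+k[u_\xi]_\mu$, while $w\ge\sqrt\nu$ and $w\ge\min(s,1)$. Thus \eqref{om0} implies $\|u\|_\mu+\sqrt\nu\,|\nabla u|_\mu\les M$, and we let $\mu\uparrow\mu_0$. Finally, Hardy's inequality applied to the formula for $v$ gives $\|u\|_{L^2}\les\|z\omega\|_{L^2}\les M$.
\end{proof}

\section{The Sobolev norm estimate}

From now on,
\[
d=\tfrac13(\mu_0-\mu_1/\kappa),\qquad \bar\mu(t)=\mu_0-d-\gamma t,\qquad T=d/\gamma,
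\]
where $\gamma$ will be large. Thus $\bar\mu(t)\ge\mu_1/\kappa+d$ on $[0,T]$. Our bootstrap assumption is that $u$ solves \eqref{NS} on $[0,t_0]\subset[0,T]$, that $\NORM{\omega_0}_0\le M\le K$, and that
\begin{equation}\label{boot}
\|u(t)\|_{\bar\mu(t)}\le K,\qquad 0\le t\le t_0 .
\end{equation}

\begin{lemma}\label{L:Z}
Assume \eqref{boot}, and let $\gamma\ge C(1+K)$ with $C$ large. Then $\|u(t)\|_{H^6(z\ge1/4)}+\|\omega(t)\|_Z\les K$ on $[0,t_0]$.
\end{lemma}

\begin{proof}
We work on $\TT^2\times\RR$, with the standard inequalities (see \cite[Chapter~3]{MB})
\begin{equation}\label{moser}
\|fg\|_{H^m}\les\|f\|_{L^\infty}\|g\|_{H^m}+\|f\|_{H^m}\|g\|_{L^\infty},\qquad
|\langle f\cdot\nabla g,g\rangle_{H^5}|\les\|f\|_{H^5}\|g\|_{H^5}^2 .
\end{equation}
Let $\psi$ be a smooth cutoff equal to $0$ for $z\le1/4$ and to $1$ for $z\ge1/2$. For $n\ge1$, set
\[
\phi=\frac{z\psi(z)}{1+z/n},\qquad W=\phi\omega,\qquad \tilde u=\psi(2z)u,\qquad\tilde\omega=\curl\tilde u .
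\]
The derivatives of $\phi$ are bounded uniformly in $n$, and $\phi\ge1/3$ for $z\ge1/2$. By \eqref{boot} and \eqref{cauchy}, each derivative of $u$ is $O(K)$ in the strip $1/8\le z\le1$. Also, $\|u\|_{L^2}\les K$ by Lemma~\ref{L:0}. Estimating $\nabla\tilde u$ by the curl and the divergence of $\tilde u$, we get, uniformly in $n$,
\begin{equation}\label{divcurl}
\|\tilde u\|_{H^{m+1}}\les K+\|W\|_{H^m}\quad(0\le m\le5),\qquad \|W(0)\|_{H^5}\les K .
\end{equation}
The vorticity equation gives
\[
\partial_tW-\nu\Delta W=-\tilde u\cdot\nabla W+W\cdot\nabla\tilde u+(\phi'\tilde u_3+\nu\phi'')\tilde\omega-2\nu\partial_z(\phi'\tilde\omega).
\]
Here $\tilde u$, $\nabla\tilde u$, and $W$ are bounded by \eqref{boot}, and $\tilde u\cdot\nabla W=\Div(\tilde u\otimes W)$. So if $W\in L^2_tH^{m+1}$ with $m\le4$, the right side is in $L^2_tH^m$, and the heat equation gives $W\in C_tH^{m+1}\cap L^2_tH^{m+2}$. Starting from $m=0$, we reach $W\in C_tH^5\cap L^2_tH^6$. This justifies the energy estimate for $E=\|W\|_{H^5}$.

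In that estimate, we integrate the last term by parts and use the dissipation to absorb $\nabla W$. By \eqref{moser} and \eqref{divcurl},
\[
\frac{d}{dt}E^2\les(1+K+E)(K+E)^2 .
\]
Hence $E\les K$ as long as $(1+K)t$ is small, which holds for $t\le d/\gamma$. We conclude by using \eqref{divcurl} and letting $n\to\infty$.
\end{proof}

\section{Inviscid limit}

\subsection{Closing the a priori estimate}

\begin{lemma}\label{L:ap}
There is $C_0\ge1$ such that \eqref{boot} and $\gamma\ge C_0(1+K)$ imply
\[
\|u(t)\|_{\bar\mu(t)}+\sqrt\nu\,|\nabla u(t)|_{\bar\mu(t)}\le C_0\bigl(M+K^2/\sqrt\gamma\bigr),\qquad0\le t\le t_0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:N}, \eqref{out}, and Lemma~\ref{L:Z},
\begin{equation}\label{NK}
\|N(t)\|_\mu\les K^2+K\|\tD u(t)\|^\circ_\mu,\qquad\mu<\bar\mu(t).
\end{equation}
Fix a small $\eta>0$, write $\delta(t)=\bar\mu(t)-\eta-\mu$, and let
\[
B=\sup\bigl\{\delta(t)^{1/2}\|N(t)\|_\mu:\ t\le t_0,\ \mu>0,\ \delta(t)>0\bigr\}.
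\]
Lemma~\ref{L:C} and \eqref{NK} show that $B\les K^2/\eta$, so $B$ is finite. We use \eqref{duh} with $F=N$. When $\delta(t)>0$, Lemma~\ref{L:C} and \eqref{S1} give
\begin{align*}
\|\tD u(t)\|^\circ_\mu&\les\|u_0\|_{\mu+d}+\int_0^t\frac{\|N(t')\|_{\mu+\delta(t')/2}}{\delta(t')}\,dt'\\
&\les M+B\int_0^t\delta(t')^{-3/2}\,dt'\les M+\frac{B}{\gamma\,\delta(t)^{1/2}} .
\end{align*}
Inserting this in \eqref{NK}, we get $B\les K^2+KB/\gamma$, and so $B\les K^2$ if $C_0$ is large. Then, by \eqref{S1} again,
\[
\|u(t)\|_\mu\les M+B\int_0^t\delta(t')^{-1/2}\,dt'\les M+K^2/\gamma .
\]
Now let $\eta\to0$ and $\mu\uparrow\bar\mu(t)$. Finally, \eqref{S2}, \eqref{S3}, and Lemmas~\ref{L:N} and~\ref{L:0} yield
\[
\sqrt\nu\,|\nabla u(t)|_{\bar\mu(t)}\les M+\int_0^t\frac{K^2}{\sqrt{t-t'}}\,dt'\les M+K^2/\sqrt\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Enlarge $C_0$ so that it exceeds the constants in \eqref{S1} and Lemma~\ref{L:0}. Put $K=3C_0^2M$ and $\gamma=C_1(1+M)^2$, with $C_1$ so large that $\gamma\ge C_0(1+K)$ and $K^2\le M\sqrt\gamma$. We claim that the solution exists on $[0,T]$ and satisfies
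\begin{equation}\label{unif}
\|u(t)\|_{\bar\mu(t)}+\sqrt\nu\,|\nabla u(t)|_{\bar\mu(t)}\le2C_0M .
\end{equation}
Suppose this is known on $[0,t_1]$, as it is for $t_1=0$. Let $\mu=\bar\mu(t_1)$ and $\mathcal N(f)=|f|_\mu+|\nabla f|_\mu+\|f\|_{H^1}$. By \eqref{unif} and Lemma~\ref{L:Z}, $\mathcal N(u(t_1))\le L$, where $L$ depends on $\nu$ but not on $t_1$. For $t\le1$, Lemma~\ref{L:S} and \eqref{alg} give
\[
\mathcal N\bigl(S(t)u(t_1)\bigr)\les L,\qquad \mathcal N\bigl(S(t)(f\cdot\nabla g)\bigr)\les(\nu t)^{-1/2}\mathcal N(f)\,\mathcal N(g).
\]
Hence, for some $\tau=\tau(\nu,L,M)>0$, the Picard iteration for
\[
u(t)=S(t-t_1)u(t_1)+\int_{t_1}^tS(t-t')N(t')\,dt'
\]
converges in $\mathcal N$, uniformly on $[t_1,t_1+\tau]$. By Lemma~\ref{L:ukai}, its limit continues the solution. By \eqref{comp}, the integral is $O(L^2\sqrt{\tau/\nu})$ in $\|\cdot\|_\mu$, and we choose $\tau$ so that this is at most $M$. Then $\|u(t)\|_\mu\le2C_0^2M+M\le K$ on the new interval. Thus \eqref{boot} holds with $t_0=\min(t_1+\tau,T)$, and Lemma~\ref{L:ap} gives \eqref{unif} up to that time. Finitely many steps prove the claim.

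It remains to read off \eqref{main}. The $Z$ bound is Lemma~\ref{L:Z}. Since $\omega_3$ involves only horizontal derivatives of $u$, \eqref{unif} implies, for $\mu=\mu_1/\kappa+d$,
\[
\sum_\xi\Bigl(\bigl|[\omega_\xi]_\mu\bigr|_*+\sqrt\nu\sup_s\,[\omega_\xi]_\mu+\sup_s\,[\omega_{3,\xi}]_\mu\Bigr)\les M .
\]
Apply \eqref{cauchy} at most three times, with $\delta=d/4$. We obtain the same bound for $D^\alpha(1+|\nabla_h|)\omega$, $|\alpha|\le2$, with $\mu=\mu_1/\kappa+d/4$ and the majorants restricted to $s<1+\mu$. By \eqref{inc2}, this controls the $X_{\mu_1}$ norms, since $w\le\sqrt\nu+\min(s,1)$. It also controls the $Y_{\mu_1}$ norms, since each $\partial\Omega_\sigma$ with $\sigma<\mu_1$ consists of two graphs of slope at most $1$.
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $0<\varepsilon\le\nu$ and $g=u^\nu-u^\varepsilon$. Both solutions vanish at $z=0$, so
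\[
\frac12\frac{d}{dt}\|g\|_{L^2}^2\le\int_\HH|g\cdot\nabla u^\nu|\,|g|+2\nu\int_\HH|\nabla u^\nu|\,|\nabla u^\varepsilon| .
\]
By \eqref{unif}, $\|\nabla u^\nu\|_{L^\infty}\les M/\sqrt\nu$ and $\|\nabla u^\varepsilon\|_{L^1(z\le1)}\les M$. Using Lemma~\ref{L:Z} for $z\ge1$, we see that the last term is $O(M^2\sqrt\nu)$. Next, $|\tD u^\nu|\les M$, so Hardy's inequality and $\partial_zg_3=-\nabla_h\cdot g_h$ give
\[
\|g\cdot\nabla u^\nu\|_{L^2}\les M\bigl(\|g\|_{L^2}+\|g_3/z\|_{L^2(z\le1)}\bigr)\les M\bigl(\|g\|_{L^2}+\|\nabla_hg\|_{L^2(z\le1)}\bigr).
\]
Split the frequencies at $k=|\log\nu|/(\ee\mu_1)$. Since $\rho_{\bar\mu(t)}\ge\ee\mu_1$ on $[0,1]$, \eqref{unif} gives
\[
\|\nabla_hg\|_{L^2(z\le1)}\les|\log\nu|\,\|g\|_{L^2}+M\nu .
\]
As $\|g\|_{L^2}\les M$, we arrive at
\[
\frac{d}{dt}\|g\|_{L^2}^2\le C_2M(1+|\log\nu|)\|g\|_{L^2}^2+C_2(1+M)M^2\sqrt\nu,\qquad g(0)=0 .
\]
The constant $C_2$ does not depend on $C_1$, so we may assume that $C_1$ was chosen to make $C_2(1+M)T\le1/4$. Gr\"onwall's inequality then gives $\|g\|_{L^2}^2\les M^2\nu^{1/4}$ on $[0,T]$. Hence $u^\nu$ converges in $C([0,T];L^2)$, at the stated rate, to a field $\bar u$. This field is divergence free, tangent to the boundary, and a weak solution of the Euler equations with datum $u_0$.

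We check that $\bar u$ is Lipschitz. It inherits the bounds $|\bar u|+|\nabla_h\bar u|\les M$ and $|\bar u_3|\les Mz$, so its trajectories do not meet the boundary. By \eqref{cauchy} and Lemma~\ref{L:Z}, it is bounded in $H^6(z\ge z_0)$ for each $z_0>0$. Thus $(\partial_t+\bar u\cdot\nabla)\bar\omega=\bar\omega\cdot\nabla\bar u$ holds classically for $z>0$, and
\[
|\bar\omega\cdot\nabla\bar u|\le|\bar\omega_h|\,|\nabla_h\bar u|+|\bar\omega_3|\,|\partial_z\bar u|\les M(M+|\bar\omega|).
\]
Here we used $|\bar\omega_3|\les M$ and $|\partial_z\bar u|\les M+|\bar\omega|$. Since $\omega_0$ is bounded by Lemma~\ref{L:0}, so are $\bar\omega$ and $\nabla\bar u$. Uniqueness among Lipschitz solutions of finite energy follows from the usual $L^2$ estimate for a difference.
\end{proof}

\subsection{The reduction of the radius is necessary}\label{sec:ex}

\begin{proof}[Proof of Proposition~\ref{P}]
Take a nonzero $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$. For an integer $k\ge1$, let
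\[
g(z)=k^{-12}\beta\bigl(k^2(z-1-\mu_0)\bigr),\qquad u^{(k)}=\bigl(0,\ \cos(kx_1)\,H^-_{\nu t}g(z),\ 0\bigr).
\]
The nonlinear term vanishes for this parallel flow, so it solves \eqref{NS} with $p=0$. The datum vanishes for $z\le1+\mu_0$, and therefore $\NORM{\omega^{(k)}(0)}_0=\|\omega^{(k)}(0)\|_Z=O(1/k)$.

Set $\tau=\nu t_k=\ee\mu/(2k)$ and $z=1+i\mu\in\Omega_\mu$. For $\zeta$ in the support of $g$,
\[
G_\tau(z-\zeta)=G_\tau(i\mu-\mu_0)\bigl(1+O(1/k)\bigr),\qquad |G_\tau(z+\zeta)|=e^{-\zeta/\tau}|G_\tau(z-\zeta)| .
\]
Since $\omega_3=\partial_1u_2$, we obtain for large $k$
\[
\|\omega^{(k)}(t_k)\|_{X_\mu}\ge ke^{\ee\mu k}|H^-_\tau g(z)|\gtrsim k^{-13}\exp\Bigl(\frac{(1+\ee^2)\mu^2-\mu_0^2}{2\ee\mu}\,k\Bigr)\to\infty .\qedhere
\]
\end{proof}

\end{document}
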